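\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{conclusion}[theorem]{Concluding remark}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lr}{\longrightarrow}

\begin{document}
\title{Cohomology of toric bundles, one chart at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification: 14M25, 14C15, 55N15.\\
Key words: toric bundle, shelling, Thom class, Chow ring, Grothendieck ring.}}

\noindent
{\bf Abstract:}
Let $E\lr B$ be a principal bundle for a complex torus $T$, and let $X$ be a
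nonsingular complete $T$-toric variety with shellable fan, for instance a
projective one. Sankaran and Uma gave presentations, over the corresponding
ring of $B$, of (i) the integral cohomology ring, (ii) the topological
$K$-ring, (iii) the Chow ring and (iv) the Grothendieck ring of $E\times_TX$.
We prove all four by one induction, which adds the affine charts of $X$ one at
a time. It needs neither a Leray--Hirsch theorem nor any prior knowledge of
these rings for $X$. We also show that an additional hypothesis made in (iii)
and (iv) is always satisfied.

\section{Introduction}

Let $T\cong(\bc^*)^n$ be a torus with character lattice $M$, let $\Delta$ be a
complete nonsingular fan in the dual lattice $N$, and let $X=X(\Delta)$.
Write $v_1,\dots,v_d$ for the primitive generators of the rays. We identify
a cone with the set of those $j$ for which it contains $v_j$, so that $\Delta$
is a simplicial complex on $\{1,\dots,d\}$. As in \cite{f}, $U_\gamma$ and
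$V(\gamma)$ are the affine open set and the orbit closure attached to
$\gamma\in\Delta$.

Let $p:E\lr B$ be a principal $T$-bundle. For a $T$-space $Y$ put
$E(Y)=E\times_TY$, where $[et,y]=[e,ty]$, and let $\pi:E(X)\lr B$ be the
projection. Each $u\in M$ gives a one-dimensional representation $\bc_u$ with
character $\chi^u$, and hence a line bundle $\xi_u=E(\bc_u)$ on $B$.

Order the maximal cones as $\sigma_1,\dots,\sigma_m$. For $j\in\sigma_i$, the
wall $\sigma_i\setminus\{j\}$ lies in exactly one other maximal cone. Let
$\tau_i$ be the set of $j\in\sigma_i$ for which that cone comes before
$\sigma_i$, and let $\tau_i'=\sigma_i\setminus\tau_i$. Equivalently, $\tau_i$
is the face which $\sigma_i$ has in common with all its later neighbours.
The following conditions on the ordering appear in \cite{su}:
\begin{align}
\tau_i\subseteq\sigma_k&\ \Longrightarrow\ i\leq k,\tag{$*$}\\
\tau_i'\subseteq\sigma_k&\ \Longrightarrow\ k\leq i.\tag{$*'$}
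\end{align}
The first says that the ordering is a shelling. Such an ordering exists if $X$
is projective (\cite{f}, \S5.2). Number the rays so that
$\sigma_m=\{1,\dots,n\}$, let $u_1,\dots,u_n\in M$ be dual to
$v_1,\dots,v_n$, and put $\xi_k=\xi_{u_k}$.

\begin{definition}
Let $r_1,\dots,r_n$ be central elements of a ring $S$. For
$\gamma\subseteq\{1,\dots,d\}$ put $x(\gamma)=\prod_{j\in\gamma}x_j$. The
$S$-algebra $R(S,\Delta)$ is the quotient of $S[x_1,\dots,x_d]$ by the
relations
\begin{gather}
x(\gamma)=0\qquad(\gamma\notin\Delta),\tag{a}\\
\sum_{j=1}^d\langle u_k,v_j\rangle x_j=r_k\qquad(1\leq k\leq n).\tag{b}
\end{gather}
If the $r_k$ are invertible, put
$r(u)=\prod_{k=1}^n r_k^{\langle u,v_k\rangle}$. Then $\cR(S,\Delta)$ is the
quotient by {\rm(a)} and
\begin{equation}
\prod_{\langle u,v_j\rangle>0}(1-x_j)^{\langle u,v_j\rangle}
=r(u)\prod_{\langle u,v_j\rangle<0}(1-x_j)^{-\langle u,v_j\rangle}
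\qquad(u\in M).\tag{b$'$}
\end{equation}
\end{definition}

Our aim is a short proof of the following result, Theorem 1.2 of \cite{su}.

\begin{theorem}[Sankaran--Uma]\label{main}
Suppose that $(*)$ holds.

\noindent
{\rm(i)} For any topological space $B$, there is an isomorphism of
$H^*(B;\bz)$-algebras $H^*(E(X);\bz)\cong R(H^*(B;\bz),\Delta)$, where
$r_k=c_1(\xi_k^\vee)$.

\noindent
{\rm(ii)} For $B$ compact Hausdorff, there is an isomorphism of
$K^*(B)$-algebras $K^*(E(X))\cong\cR(K^*(B),\Delta)$, where
$r_k=[\xi_k^\vee]$.

\noindent
Now let $p$ be algebraic, with $B$ irreducible, nonsingular and noetherian
over $\bc$, and let $(*')$ hold as well.

\noindent
{\rm(iii)} The Chow rings satisfy $A^*(E(X))\cong R(A^*(B),\Delta)$ as
$A^*(B)$-algebras, where $r_k=c_1(\xi_k^\vee)$.

\noindent
{\rm(iv)} The Grothendieck rings of algebraic vector bundles satisfy
$\ck(E(X))\cong\cR(\ck(B),\Delta)$ as $\ck(B)$-algebras, where
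$r_k=[\xi_k^\vee]$.
\end{theorem}

The method is to give up completeness. The open set
$X_i=U_{\sigma_1}\cup\dots\cup U_{\sigma_i}$ is again a nonsingular toric
variety, so the presentation makes sense for $E(X_i)$ and can itself be the
induction hypothesis. In passing from $i-1$ to $i$, the presented ring gains
the $S$-multiples of the monomial $x(\tau_i)$. The space gains a vector bundle
over $B$, whose class is that same monomial. A diagram chase compares the two.
We set this up in \S2 for the four theories together. The one exact sequence
that is needed comes from the Thom isomorphism in \S3, and from localization
in \S4. Remark \ref{reverse}, which the proof does not use, shows that $(*)$
implies $(*')$. This answers the two questions about $(*')$ raised in the
introduction of \cite{su}.

The proof in \cite{su} starts from the rings of the fibre, treating $K(X)$ by
the Atiyah--Hirzebruch spectral sequence. It then proves or quotes a
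Leray--Hirsch theorem in each of the four theories, and finds module generators
of $R$ and $\cR$ by a series of rewriting lemmas. Dasgupta, Khan and Uma
\cite{dku} obtain (i) and (ii), for bases of the homotopy type of a finite
complex, from the known rings of the fibre, the Leray--Hirsch theorem and the
freeness of face rings. Hofscheier, Khovanskii and Monin \cite{hkm} derive (i),
with real coefficients, $X$ projective and $B$ a closed oriented manifold, from
a theorem of Bernstein--Kushnirenko type. Carocci, Monin and Nabijou \cite{cmn}
compute Chow groups of toric bundles from the general description of rational
equivalence under a torus action. Closest in form to our argument are those of
Uma \cite{u1,u2}. She proves K\"unneth formulae in $K$-theory by a diagram
chase along a filtration by closed unions of cells, and then inserts a
separately established description of the equivariant $K$-ring of $X$, such as
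that of \cite{vv}. Several of these papers allow fibres that are not covered
here. What the open filtration saves is the separate computation of the fibre,
ordinary or equivariant, together with the passage from fibre to bundle.

The individual steps have known sources. Lemma \ref{ring} is a form of the
shelling argument for face rings due to Kind and Kleinschmidt \cite{kk}. Adding
strata to an open set by Thom--Gysin sequences is the method of Atiyah and Bott
\cite{ab}, and it is used for the equivariant rings of toric varieties in
\cite{bdp,vv}. The use of $V(\tau_i')$ to prove injectivity in \S4 is taken
from \cite{su}, where it is modelled on Ellingsrud and Str\o mme \cite{es}.

\section{The rings $Q_i$}

Let $h$ be any one of the four theories, let $S=h(B)$, and let $Q$ be the
algebra $R(S,\Delta)$ or $\cR(S,\Delta)$ which the theorem assigns to it. For
$0\leq i\leq m$, let $\Delta_i$ be the set of all faces of
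$\sigma_1,\dots,\sigma_i$, and put
\[
Q_i=Q/(x(\gamma):\gamma\notin\Delta_i),\qquad
X_i=U_{\sigma_1}\cup\dots\cup U_{\sigma_i},\qquad W_i=E(X_i).
\]
Thus $Q_m=Q$ and $W_m=E(X)$. At the other end $\Delta_0$ and $W_0$ are empty,
and $Q_0=0$ because $x(\emptyset)=1$. For $i\geq1$ we have
\begin{equation}\label{new}
\Delta_i\setminus\Delta_{i-1}
=\{\gamma\in\Delta_i:\tau_i\subseteq\gamma\}
=\{\gamma:\tau_i\subseteq\gamma\subseteq\sigma_i\}.
\end{equation}
Indeed, by $(*)$ no cone of $\Delta_{i-1}$ contains $\tau_i$. On the other
hand, a face of $\sigma_i$ which omits some $j\in\tau_i$ lies in the wall
$\sigma_i\setminus\{j\}$, and this wall belongs to $\Delta_{i-1}$.

\begin{lemma}\label{ring}
The kernel of $Q_i\lr Q_{i-1}$ is $S\,x(\tau_i)$.
\end{lemma}

\begin{proof}
By \eqref{new} the kernel is the ideal generated by $x(\tau_i)$. So it suffices
to show that $x_jx(\tau_i)\in S\,x(\tau_i)$ in $Q_i$ for every $j$. If
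$j\notin\sigma_i$, then $\tau_i\cup\{j\}\notin\Delta_i$ by \eqref{new}, and
$x_jx(\tau_i)=0$. If $j\in\sigma_i$, choose $u\in M$ with
$\langle u,v_l\rangle=\delta_{jl}$ for $l\in\sigma_i$. Modulo the $x_l$ with
$l\notin\sigma_i$, the relations (b) give $x_j=\sum_{k\leq n}\langle
u,v_k\rangle r_k$, while (b$'$) gives $x_j=1-r(u)$. We have just seen that
those $x_l$ annihilate $x(\tau_i)$, so the claim follows.
\end{proof}

Next we map $Q_i$ to $h(W_i)$. Let $L_j$ be the line bundle of the divisor
$V(\{j\})$, linearized so that its canonical section $s_j$ is equivariant, and
put $\cl_j=E(L_j)$. The rational sections $\prod_js_j^{\langle u,v_j\rangle}$
of $\bigotimes_jL_j^{\langle u,v_j\rangle}$ and $\chi^u$ of $X\times\bc_u$ are
equivariant and have the same divisor (\cite{f}, \S3.3). The two bundles are
therefore equivariantly isomorphic, whence
\begin{equation}\label{lin}
\textstyle\bigotimes_j\cl_j^{\langle u,v_j\rangle}\cong\pi^*\xi_u .
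\end{equation}
Put $e_j=c_1(\cl_j^\vee)$ in cases (i) and (iii), and $e_j=1-[\cl_j^\vee]$ in
cases (ii) and (iv). By the dual of \eqref{lin}, the $e_j$ satisfy (b),
respectively (b$'$).

Up to sign, $e(\gamma)=\prod_{j\in\gamma}e_j$ is the Euler class of
$\cl(\gamma)=\bigoplus_{j\in\gamma}\cl_j$. Here the Euler class of a bundle $F$
means its top Chern class, or $\sum_q(-1)^q[\Lambda^qF^\vee]$ in the two
$K$-theories. The $s_j$ with $j\in\gamma$ define a section $s_\gamma$ of
$\cl(\gamma)$. If $\gamma\notin\Delta_i$, this section has no zero on $W_i$, so
$e(\gamma)$ vanishes there. Hence $x_j\mapsto e_j$ defines homomorphisms of
$S$-algebras
\[
\psi_i:Q_i\lr h(W_i),\qquad 0\leq i\leq m,
\]
compatible with restriction. The map $\psi_0$ is an isomorphism of zero rings,
and we have to show that $\psi_m$ is an isomorphism.

\begin{lemma}\label{step}
Suppose that $\psi_{i-1}$ is an isomorphism and that the sequence
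\begin{equation}\label{seq}
0\lr S\xrightarrow{\ \cdot\,e(\tau_i)\ }h(W_i)\lr h(W_{i-1})
\end{equation}
is exact. Then $\psi_i$ is an isomorphism.
\end{lemma}

\begin{proof}
The diagram
\[
\begin{array}{ccccccccc}
&&S&\xrightarrow{\ \cdot\,x(\tau_i)\ }&Q_i&\lr&Q_{i-1}&\lr&0\\[1mm]
&&\|&&\big\downarrow{\scriptstyle\psi_i}&&\big\downarrow{\scriptstyle\cong}\\[1mm]
0&\lr&S&\xrightarrow{\ \cdot\,e(\tau_i)\ }&h(W_i)&\lr&h(W_{i-1})
\end{array}
\]
commutes, and its top row is exact by Lemma \ref{ring}. Apply the snake lemma.
\end{proof}

It remains to verify \eqref{seq}, and for this we look at the chart
$U=U_{\sigma_i}\cong\bc^n$. Its coordinates $z_j$, $j\in\sigma_i$, are
characters of $T$, and $z_j$ is an equation for $V(\{j\})$ in $U$. As a
representation, $U=Y\oplus F$, where $Y$ has the coordinates indexed by
$\tau_i'$ and $F$ has those indexed by $\tau_i$. The orbits in $X_i$ correspond
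to the cones of $\Delta_i$, so \eqref{new} says that
\begin{equation}\label{cell}
X_i\setminus X_{i-1}=X_i\cap V(\tau_i)=Y.
\end{equation}
On $U$ the equivariant sections $s_j$ and $z_j$ have the same divisor. Hence
$\bigoplus_{j\in\tau_i}L_j|_U$ is equivariantly isomorphic to $U\times F$, in
such a way that $(s_j)_{j\in\tau_i}$ becomes $z\mapsto(z,\mathrm{pr}(z))$,
where $\mathrm{pr}:U\lr F$ is the projection. In particular, on $W_i$ the
section $s_{\tau_i}$ vanishes exactly along $E(Y)=W_i\setminus W_{i-1}$, and it
does so transversally.

\section{Singular cohomology and K-theory}

Here we prove parts (i) and (ii). Since the $W_i$ need not be compact, $K^*$
denotes representable $K$-theory, which is the usual theory on compact
Hausdorff spaces. Besides homotopy invariance and the exact sequence of a pair,
we use two standard facts.

\smallskip\noindent
{\it Excision.} If $W=A\cup A'$ with $A,A'$ open, then
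$h(W,A)\cong h(A',A\cap A')$. For $K^*$ we take $W$ paracompact, so that the
cover is numerable (see \cite{td}, \S4.2). In case (ii) each $W_i$ is
paracompact, being locally compact Hausdorff and $\sigma$-compact.

\smallskip\noindent
{\it Thom isomorphism.} A complex vector bundle $G\lr Z$ has a Thom class in
$h(G,G\setminus0)$, natural for bundle maps. It is a basis of this
$h(Z)$-module, and its pull-back to $h(Z)$ by any section is the Euler class.
The base $Z$ is arbitrary for $H^*$ (\cite{ms}, \S\S9--10) and compact
Hausdorff for $K^*$ (\cite{at}, \S2.7).

\begin{lemma}\label{thom}
The $S$-module $h(W_i,W_{i-1})$ is free on one generator, whose image in
$h(W_i)$ is $\pm e(\tau_i)$.
\end{lemma}

\begin{proof}
The section $s_{\tau_i}$ is a map of pairs
$(W_i,W_{i-1})\lr(\cl(\tau_i),\cl(\tau_i)\setminus0)$. Let $\theta$ be the
pull-back of the Thom class. Its image in $h(W_i)$ is $\pm e(\tau_i)$. By
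\eqref{cell}, excision and the linear contraction of $Y$, we have isomorphisms
\[
h(W_i,W_{i-1})\xrightarrow{\ \cong\ }h\bigl(E(U),E(U\setminus Y)\bigr)
\xleftarrow[\ \mathrm{pr}^*\ ]{\cong}h\bigl(E(F),E(F\setminus0)\bigr).
\]
The equivariant homotopy $z\mapsto(\lambda z,\mathrm{pr}(z))$,
$0\leq\lambda\leq1$, deforms $s_{\tau_i}|_{E(U)}$, as a map of pairs, into
$\mathrm{pr}$ followed by the bundle map
$E(F)=E(\{0\}\times F)\subseteq\cl(\tau_i)$. So $\theta$ corresponds to the
Thom class of the vector bundle $E(F)\lr B$, which is an $S$-basis of the last
module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i), (ii)]
Suppose that $\psi_{i-1}$ is an isomorphism. Then $h(W_{i-1})$ is generated
over $S$ by the $e_j$, so $h(W_i)\lr h(W_{i-1})$ is onto in every degree. The
connecting maps in the exact sequence of the pair therefore vanish, and
\[
0\lr h(W_i,W_{i-1})\lr h(W_i)\lr h(W_{i-1})
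\]
is exact. By Lemma \ref{thom} this is the sequence \eqref{seq}, and Lemma
\ref{step} completes the induction.
\end{proof}

\section{Chow ring and Grothendieck ring}

Here we prove parts (iii) and (iv). All the schemes that occur are nonsingular,
and as in \cite{su} we identify $\ck$ with the Grothendieck group of coherent
sheaves. Both $A^*$ and $\ck$ have functorial proper push-forwards satisfying
the projection formula, and they have the following properties.

\smallskip\noindent
{\it Localization.} For a closed embedding $\iota:Z\lr W$, the kernel of
$h(W)\lr h(W\setminus Z)$ is $\iota_*h(Z)$.

\smallskip\noindent
{\it Homotopy.} For a vector bundle $G\lr B$, the pull-back $h(B)\lr h(G)$ is
onto.

\smallskip\noindent
{\it Zero loci.} If a section of a vector bundle on $W$ vanishes transversally,
with zero locus $\iota:Z\lr W$, then $\iota_*1$ is the Euler class of the
bundle.

\smallskip\noindent
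For $A^*$ see \cite{f2}, Propositions 1.8, 1.9 and 14.1. For $\ck$ the first
two are in \cite{sga}, Exp.~IX, \S1, and the third is the Koszul resolution.

\begin{proof}[Proof of Theorem \ref{main} (iii), (iv)]
By Lemma \ref{step} it is enough to show that \eqref{seq} is exact for each
$i$. The complement of $W_{i-1}$ in $W_i$ is the vector bundle $E(Y)$ over $B$.
Let $\iota$ be its inclusion. The three properties and the projection formula
show that the kernel of $h(W_i)\lr h(W_{i-1})$ is
\[
\iota_*h(E(Y))=S\,\iota_*1=S\,e(\tau_i).
\]

By $(*')$, every cone containing $\tau_i'$ belongs to $\Delta_i$. So $W_i$
contains $Z=E(V(\tau_i'))$, whose projection $q:Z\lr B$ is smooth and proper.
On $Z$ the section $s_{\tau_i}$ vanishes transversally along $E(V(\sigma_i))$,
which $q$ maps isomorphically onto $B$. Hence
$q_*\bigl(b\,e(\tau_i)|_Z\bigr)=\pm b$ for all $b\in S$, and the map
$S\lr h(W_i)$ in \eqref{seq} is injective.
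\end{proof}

\begin{conclusion}\label{reverse}
{\it Condition $(*)$ implies $(*')$, so $(*')$ may be omitted from Theorem
\ref{main}.} This is the version for fans of the known fact that a shelling of
a polytope can be reversed (\cite{z}, Lemma 8.10). To prove it, fix
$\gamma\in\Delta$. The cones containing $\gamma$ project to a complete fan, for
which Euler's relation reads
\[
\sum_{\beta\in\Delta,\ \beta\supseteq\gamma}(-1)^{n-|\beta|}=1.
\]
By \eqref{new}, $\Delta$ is the disjoint union of the intervals
$\tau_i\subseteq\beta\subseteq\sigma_i$. The $i$th interval contributes $1$ to
the sum if $\gamma\cup\tau_i=\sigma_i$, and $0$ otherwise. So there is exactly
one $i$ with $\tau_i'\subseteq\gamma\subseteq\sigma_i$. The largest $k$ with
$\gamma\subseteq\sigma_k$ is such an index, because for $j\in\tau_k'$ the wall
$\sigma_k\setminus\{j\}$ lies in a later cone and so cannot contain $\gamma$.
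Taking $\gamma=\tau_i'$, we find that $\sigma_i$ is the last maximal cone
containing $\tau_i'$. This is $(*')$.
\end{conclusion}

\end{document}
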